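\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[BTP metrics with constant holomorphic sectional curvature]{Bismut torsion-parallel manifolds with constant holomorphic sectional curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
According to an old conjecture, constancy of the Chern holomorphic sectional curvature should force a compact Hermitian manifold to be K\"ahler or Chern flat. Q. Wang and Zheng verified this for balanced Bismut torsion-parallel (BTP) fourfolds, and later for balanced BTP manifolds of any dimension. H. Wang independently treated the case of a non-zero constant. In this article we give a short proof for all BTP manifolds, starting from the first Bianchi identity. The new part is the case of a non-zero constant. We diagonalize a maximal commuting family of Hermitian derivations of the torsion, and in the resulting frame three linear equations show that the torsion vanishes. This needs neither a case analysis nor the structure theory of Lie algebras. For the zero constant we follow a brief computation of Q. Wang and Zheng.
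\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

Let $(M^n,g)$ be a Hermitian manifold whose Chern connection $\nabla$ has torsion $T$ and curvature $R$. Its holomorphic sectional curvature is the function $H(x)=R_{x\bar{x}x\bar{x}}/|x|^4$ on non-zero vectors of type $(1,0)$. Work on metrics with constant $H$ has been guided by the following:

\begin{conjecture}[{\bf Constant Holomorphic Sectional Curvature Conjecture}] \label{conj1}
If $M$ is compact and $H$ equals a constant $c$, then $g$ is K\"ahler or Chern flat.
\end{conjecture}

For surfaces this is a theorem of Balas and Gauduchon \cite{BG} when $c\leq 0$, and of Apostolov, Davidov, and Muskarov \cite{ADM} in general. For threefolds we refer to S. Chen and Zheng \cite{ChenZ3} and the references there. In higher dimensions, the preprint \cite{Nonzero} announces the case $c\neq 0$, while Qin and Tian \cite{QT} announce counterexamples to flatness when $c=0$.

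The Bismut connection $\nabla^b$ is the unique Hermitian connection whose torsion $T^b$ is totally skew-symmetric \cite{Bismut}. One says that $g$ is {\em Bismut torsion-parallel} (BTP) when $\nabla^bT^b=0$, and {\em balanced} when its K\"ahler form satisfies $d(\omega^{n-1})=0$. S. Chen and Zheng \cite{ChenZ} settled Conjecture \ref{conj1} for non-balanced BTP manifolds and for balanced BTP threefolds. The next dimension is the main theorem of Q. Wang and Zheng \cite{WZ4}:

\begin{theorem}[\cite{WZ4}] \label{thm1}
A compact balanced BTP manifold of complex dimension $4$ with constant Chern holomorphic sectional curvature is K\"ahler or Chern flat.
\end{theorem}

Their proof runs through the possible ranks and eigenvalue patterns of two tensors: a quadratic expression $B$ in the torsion, and the Bismut Ricci tensor $S$. Two later papers removed the restriction on the dimension. In \cite{WZn}, Q. Wang and Zheng handled $c\leq 0$ by a short square sum formula, and $c>0$ by a much longer argument, which is divided according to the rank of $B$ and uses eigenvalue estimates for $S$. H. Wang \cite{HWang} handled $c\neq 0$ by studying the Lie algebra with bracket $T$. He shows that it is solvable by trace identities along its radical, then nilpotent by the theorems of Lie and Engel, and finally abelian by a computation at a central vector.

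The bulk of the work in these later proofs is thus needed only for $c>0$. The purpose of this article is to replace that work by a direct argument. We obtain Theorem \ref{thm1} as a special case of the following statement, in which $M$ need not be compact or balanced.

\begin{theorem} \label{thm2}
Let $(M^n,g)$ be a BTP manifold whose Chern holomorphic sectional curvature is a constant $c$. If $c\neq 0$, then $g$ is K\"ahler. If $c=0$, then $g$ is Chern flat.
\end{theorem}

This statement can be assembled from \cite{ChenZ, HWang, WZn}; our contribution is the proof for $c\neq 0$, which goes as follows. The operators $R^b(x,\bar{x})$, where $R^b$ is the Bismut curvature, are Hermitian derivations of $T$. Rather than diagonalizing the single derivation $S$, we take a unitary basis $e$ that diagonalizes a {\em maximal} commuting family of Hermitian derivations. Maximality puts every $R^b(e_i,\bar{e}_i)$ in the family. The symmetric matrix $\beta_{ik}=R^b_{i\bar{i}k\bar{k}}$ turns out to have $c$ on its diagonal, and a non-zero torsion component $T^j_{ik}$ makes its $j$-th column the sum of the $i$-th and $k$-th columns. This forces $\beta_{ik}=-c/2$ and $\beta_{ij}=c/2$, and the expression for $\beta_{ij}$ in terms of $T$ then gives $T^j_{ik}=0$.

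We end the introduction with an account of what is borrowed. The identities in \S 2 are due to Zhao and Zheng \cite{ZhaoZ} and to S. Chen and Zheng \cite{ChenZ}. Curvature operators are used as derivations of $T$ in \cite{WZ4, WZn, HWang}, and the addition rule for eigenvalues appears, for $S$, in \cite[Lemma 6]{WZ4}. Passing to a maximal torus of derivations is a classical device of Lie theory. Addition rules for Ricci forms of holonomy blocks, as well as vectors of weight zero, are used by S. Chen and Zheng \cite{ChenZpar} in a neighboring problem, where the connection with parallel torsion itself has constant holomorphic sectional curvature. For $c=0$, the computation in \S 4 is that of \cite[Proposition 1]{WZn}. Everything we need from these papers is proved below.

\vspace{0.3cm}

\section{Preliminaries}

Fix $p\in M$ and let $V=T^{1,0}_pM$, with the Hermitian product $\langle x,y\rangle =g(x,\bar{y})$. The letters $x,y,z,w$ denote vectors in $V$, and $R_{x\bar{y}z\bar{w}}=\langle R(x,\bar{y})z,w\rangle$. Recall that $T(x,y)\in V$, that $T(x,\bar{y})=0$, and that $R$ is of type $(1,1)$ with $\overline{R_{x\bar{y}z\bar{w}}}=R_{y\bar{x}w\bar{z}}$. The metric is K\"ahler exactly when $T=0$. Writing $\ast$ for the adjoint, we put
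$$ L_x=T(x,\cdot )\in \operatorname{End}(V), \qquad u(x)=L_x^{\ast}x\in V, \qquad D_x=R^b(x,\bar{x})|_V\in \operatorname{End}(V). $$
Since $\nabla^b$ is a Hermitian connection, $D_x$ is a Hermitian operator.

The natural action of $P\in \operatorname{End}(V)$ on $\Lambda^2V^{\ast}\otimes V$ is
$$ (P\cdot T)(x,y)=PT(x,y)-T(Px,y)-T(x,Py). $$
It respects commutators, and it respects adjoints for the induced Hermitian product. We call $P$ a {\em derivation} if $P\cdot T=0$, or equivalently, if $[P,L_x]=L_{Px}$ for all $x$.

The difference $\gamma =\nabla^b-\nabla$ acts on $V$ by
\begin{equation} \label{eq:gamma}
\gamma_x=-L_x, \qquad \gamma_{\bar{x}}=L_x^{\ast},
\end{equation}
and on $\overline{V}$ by conjugation. Indeed, these formulas define a Hermitian connection with torsion
\begin{equation} \label{eq:Tb}
T^b(x,y)=-T(x,y), \qquad T^b(x,\bar{y})=\overline{L_x^{\ast}y}-L_y^{\ast}x,
\end{equation}
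which is totally skew-symmetric. In particular, on a BTP manifold both $T$ and $\gamma$ are $\nabla^b$-parallel.

\begin{lemma} \label{lemma1}
On a BTP manifold, $D_x$ and $L_x$ are derivations for every $x$, and
\begin{equation} \label{eq:Bianchi}
R(x,\bar{y})z-R(z,\bar{y})x=(L_y^{\ast}\cdot T)(x,z).
\end{equation}
\end{lemma}

\begin{proof}
Curvature annihilates parallel tensors, so $D_x\cdot T=0$. By (\ref{eq:gamma}), the equation $\nabla^bT=0$ reads
$$ \nabla_xT=L_x\cdot T, \qquad \nabla_{\bar{y}}T=-L_y^{\ast}\cdot T. $$
We insert this in the first Bianchi identity
$$ \mathfrak{S}\, R(X,Y)Z=\mathfrak{S}\,\big\{ T(T(X,Y),Z)+(\nabla_XT)(Y,Z)\big\} , $$
where $\mathfrak{S}$ is the cyclic sum. The triple $(x,\bar{y},z)$ gives (\ref{eq:Bianchi}). Next let $K=\mathfrak{S}\,T(T(x,y),z)$. Expanding the definition shows that $(L_x\cdot T)(y,z)=-K$, so the triple $(x,y,z)$ gives $0=K-3K$. Hence $L_x\cdot T=0$.
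\end{proof}

Of the curvature formula in \cite{ChenZ}, we need only the bisectional part.

\begin{lemma} \label{lemma2}
On a BTP manifold with $H=c$, we have
\begin{equation} \label{eq:D}
\begin{split}
4\langle D_xy,y\rangle ={}& 2c\big( |x|^2|y|^2+|\langle x,y\rangle |^2\big) -2|T(x,y)|^2 \\
& +|L_x^{\ast}y|^2+|L_y^{\ast}x|^2-6\re \langle u(x),u(y)\rangle .
\end{split}
\end{equation}
In particular, $\langle D_xy,y\rangle$ is symmetric in $x$ and $y$, and
\begin{equation} \label{eq:Dxx}
\langle D_xx,x\rangle =c|x|^4-|u(x)|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho =\re \langle u(x),u(y)\rangle$ and $\mu =\re R_{y\bar{x}x\bar{y}}=\re R_{x\bar{y}y\bar{x}}$. Note that
$$ \re \langle L_{u(x)}y,y\rangle =-\re \langle L_yu(x),y\rangle =-\rho . $$
By (\ref{eq:Bianchi}), $R_{x\bar{x}y\bar{y}}-R_{y\bar{x}x\bar{y}}=\langle (L_x^{\ast}\cdot T)(x,y),y\rangle$. Taking real parts, and then exchanging $x$ and $y$, we get
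$$ R_{x\bar{x}y\bar{y}}-\mu =|T(x,y)|^2+\rho -|L_x^{\ast}y|^2, \qquad R_{y\bar{y}x\bar{x}}-\mu =|T(x,y)|^2+\rho -|L_y^{\ast}x|^2. $$
The coefficient of $t\bar{t}$ in the equation $R_{z\bar{z}z\bar{z}}=c|z|^4$, for $z=x+ty$, gives
$$ R_{x\bar{x}y\bar{y}}+R_{y\bar{y}x\bar{x}}+2\mu =2c\big( |x|^2|y|^2+|\langle x,y\rangle |^2\big) . $$
These three equations yield
\begin{equation} \label{eq:Chern}
4R_{x\bar{x}y\bar{y}}=2c\big( |x|^2|y|^2+|\langle x,y\rangle |^2\big) +2|T(x,y)|^2+2\rho -3|L_x^{\ast}y|^2+|L_y^{\ast}x|^2.
\end{equation}
Since $\nabla =\nabla^b-\gamma$ and $\nabla^b\gamma =0$, we have $R(X,Y)=R^b(X,Y)-\gamma_{T^b(X,Y)}+[\gamma_X,\gamma_Y]$. By (\ref{eq:gamma}) and (\ref{eq:Tb}), this gives $D_x=R(x,\bar{x})+L_{u(x)}+L_{u(x)}^{\ast}+[L_x,L_x^{\ast}]$ on $V$. Therefore
$$ \langle D_xy,y\rangle =R_{x\bar{x}y\bar{y}}-2\rho +|L_x^{\ast}y|^2-|T(x,y)|^2, $$
and (\ref{eq:D}) follows from (\ref{eq:Chern}).
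\end{proof}

For a unitary basis $e$ of $V$, we write $L_i=L_{e_i}$, $D_i=D_{e_i}$, and $T^j_{ik}=\langle T(e_i,e_k),e_j\rangle$.

\vspace{0.3cm}

\section{BTP manifolds with \texorpdfstring{$c\neq 0$}{c != 0}}

\begin{proposition} \label{prop1}
A BTP manifold with constant Chern holomorphic sectional curvature $c\neq 0$ is K\"ahler.
\end{proposition}

\begin{proof}
Among the real vector spaces of mutually commuting Hermitian derivations, choose a maximal one $\mathfrak{a}$. Let $e$ be a unitary basis of common eigenvectors of $\mathfrak{a}$, and let
$$ V_0=\{ x\in V \mid Px=0 \ \mbox{ for all } P\in \mathfrak{a}\} . $$

\vspace{0.1cm}

\noindent {\bf Claim 1.} If $x$ is a common eigenvector of $\mathfrak{a}$, then $D_x\in \mathfrak{a}$ and $u(x)\in V_0$.

\vspace{0.1cm}

For $P\in \mathfrak{a}$ and $t\in {\mathbb R}$, the map $U=\exp (\sqrt{-1}\,tP)$ preserves both the Hermitian product and $T$. These two determine $u$, and by (\ref{eq:D}) they also determine $D$. Thus
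$$ u(Ux)=Uu(x), \qquad D_{Ux}=UD_xU^{-1}. $$
But $Ux$ is $x$ times a complex number of modulus one, so $u(Ux)=u(x)$ and $D_{Ux}=D_x$. Differentiating at $t=0$ gives $Pu(x)=0$ and $[P,D_x]=0$. As $D_x$ is a Hermitian derivation, it lies in $\mathfrak{a}$ by maximality.

\vspace{0.25cm}

\noindent {\bf Claim 2.} $V_0=0$.

\vspace{0.1cm}

Suppose not, and let $\Sigma$ be the unit sphere of $V_0$. Claim 1 applies to each $x\in \Sigma$, so $u(x)\in V_0$ and $D_xx=0$. By (\ref{eq:Dxx}), $|u(x)|^2=c\neq 0$. Hence $f=u/|u|$ is a smooth map from $\Sigma$ to itself. Since $\langle x,u(x)\rangle =\langle T(x,x),x\rangle =0$, the maps $x\mapsto (\cos t)\,x+(\sin t)f(x)$ form a homotopy from the identity to $f$, so $f$ has degree one. On the other hand $f(-x)=f(x)$, so the preimages of a regular value come in pairs and the degree is even. This contradiction proves the claim.

\vspace{0.25cm}

By the two claims, every $D_i$ is diagonal under $e$ and every $u(e_i)$ is zero. Write $D_ie_j=\beta_{ij}e_j$. Lemma \ref{lemma2} now says that $\beta_{ij}=\beta_{ji}$, that $\beta_{ii}=c$, and that
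\begin{equation} \label{eq:beta}
4\beta_{ij}=2c-2|T(e_i,e_j)|^2+|L_i^{\ast}e_j|^2+|L_j^{\ast}e_i|^2, \qquad i\neq j.
\end{equation}

Suppose that $T^j_{ik}\neq 0$. Since $D_m$ is a diagonal derivation, $\beta_{mj}=\beta_{mi}+\beta_{mk}$ for every $m$. The choices $m=i,k,j$ give
$$ \beta_{ij}=c+\beta_{ik}, \qquad \beta_{kj}=\beta_{ik}+c, \qquad c=\beta_{ij}+\beta_{kj}, $$
and therefore
$$ \beta_{ik}=-\frac{c}{2}, \qquad \beta_{ij}=\frac{c}{2}. $$
The first equality has been derived for an arbitrary non-zero component of $T$, so $\beta_{rs}=-c/2$ whenever $T(e_r,e_s)\neq 0$. As $c\neq 0$, the second equality then shows that $T(e_i,e_j)=0$, and also that $i\neq j$. So (\ref{eq:beta}) reduces to $|L_i^{\ast}e_j|^2+|L_j^{\ast}e_i|^2=0$. Hence $T^j_{ik}=\langle e_k,L_i^{\ast}e_j\rangle =0$, a contradiction. Thus $T$ vanishes at the arbitrary point $p$, and $g$ is K\"ahler.
\end{proof}

\vspace{0.3cm}

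\section{BTP manifolds with \texorpdfstring{$c=0$}{c = 0}}

Let $e$ be any unitary basis of $V$ and put $\xi =\sum_iu(e_i)$. Then
$$ \langle y,\xi \rangle =\sum_i\langle T(e_i,y),e_i\rangle =-\tr L_y $$
is the value at $y$ of Gauduchon's torsion $1$-form, so $g$ is balanced exactly when $\xi =0$ at every point. The next lemma (compare \cite{ChenZ}) is therefore not needed for Theorem \ref{thm1}.

\begin{lemma} \label{lemma3}
A BTP manifold with $H=0$ is balanced.
\end{lemma}

\begin{proof}
If $P$ is a derivation, then $\langle Py,\xi \rangle =-\tr\, [P,L_y]=0$ for all $y$, so $P^{\ast}\xi =0$. By Lemma \ref{lemma1}, $D_x\xi =L_x^{\ast}\xi =0$ for all $x$, and in particular $u(\xi )=0$. Taking $y=\xi$ in (\ref{eq:D}) leaves $|L_{\xi}^{\ast}x|^2=2|L_{\xi}x|^2$. Sum this over $x=e_1,\ldots ,e_n$. Since $L_{\xi}$ and $L_{\xi}^{\ast}$ have the same Hilbert--Schmidt norm, we get $L_{\xi}=0$. Thus $|\xi |^2=-\tr L_{\xi}=0$.
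\end{proof}

The remaining step is the square sum argument of Q. Wang and Zheng \cite[\S 3]{WZn}.

\begin{proposition} \label{prop2}
A balanced BTP manifold with $H=0$ is Chern flat.
\end{proposition}

\begin{proof}
Sum (\ref{eq:D}) over $x=e_1,\ldots ,e_n$. Using $c=0$, $\xi =0$, and $\sum_i|L_y^{\ast}e_i|^2=\sum_i|L_ye_i|^2=\sum_i|L_iy|^2$, we find
$$ 4\sum_i\langle D_iy,y\rangle =\sum_i\big( |L_i^{\ast}y|^2-|L_iy|^2\big) $$
for all $y$. So $\sum_i[L_i,L_i^{\ast}]=4\sum_iD_i$, which is a derivation by Lemma \ref{lemma1}. Since also $L_i\cdot T=0$,
$$ \sum_i|L_i^{\ast}\cdot T|^2=\sum_i\big\langle L_i\cdot (L_i^{\ast}\cdot T),\,T\big\rangle =\Big\langle \sum_i[L_i,L_i^{\ast}]\cdot T,\ T\Big\rangle =0. $$
By (\ref{eq:Bianchi}), $R_{x\bar{y}z\bar{w}}$ is now symmetric in $x$ and $z$, and by conjugation it is symmetric in $y$ and $w$. Polarizing $R_{x\bar{x}x\bar{x}}=0$ then gives $R=0$.
\end{proof}

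Proposition \ref{prop1} is the case $c\neq 0$ of Theorem \ref{thm2}, while Lemma \ref{lemma3} and Proposition \ref{prop2} give the case $c=0$. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}.

\vspace{0.3cm}

\end{document}
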